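# Representation varieties of algebras with Dynkin nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kinser and Lőrincz proved that, in characteristic zero, splitting a node of an algebra preserves normality and rational singularities of equivariant subvarieties of representation varieties. We extend node splitting to vertices whose zero relations are governed by an oriented forest $\Delta$; an ordinary node is the case of a single point. We prove that splitting always preserves normality if and only if $\Delta$ is a union of ADE Dynkin diagrams and the characteristic is zero. In that case it also preserves rational singularities, and we give generators of the defining ideals. In particular, the theorem for ordinary nodes fails in every positive characteristic. As an application, for a large class of quadratic monomial algebras we determine exactly when all irreducible components of all representation varieties are normal.

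## 1. Introduction

### 1.1. Context and motivation

Fix an algebraically closed field $\Bbbk$. We consider algebras $A=\Bbbk Q/I$, with $Q$ a finite quiver and $I\subset\Bbbk Q_{\ge2}$, and their representation varieties $\operatorname{rep}_A(\mathbf d)$.

A vertex $x$ is a *node* if $\beta\alpha\in I$ whenever $\alpha$ ends and $\beta$ starts at $x$. Replacing $x$ by a sink and a source gives a simpler algebra $A^x$ [MV]. In characteristic zero, Kinser and Lőrincz matched equivariant subvarieties for $A$ and $A^x$ in a way that preserves normality and rational singularities [KL, Theorem 1.2]. They deduced that, for radical square zero algebras, all irreducible components of representation varieties have rational singularities.

Being a node is a strong condition, since every path through $x$ must vanish. On the other hand, unrestricted zero relations through one vertex lead to moduli spaces with arbitrary singularities [KL, §5.3]. We ask which patterns of relations behave like nodes, and whether characteristic zero is needed.

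At a node, one subspace separates the images of the incoming maps from the kernels of the outgoing maps. We replace it by a system of subspaces indexed by a forest.

### 1.2. Statement of main results

A *forest* is a nonempty finite quiver $\Delta$ whose underlying graph has no cycles. Write $v\le w$ if there is an oriented path, possibly trivial, from $v$ to $w$. We call $\Delta$ *Dynkin* if each connected component has type $\mathbb A$, $\mathbb D$ or $\mathbb E$.

**Definition 1.1.** Let $x\in Q_0$. Give each arrow $\alpha$ with head $x$ a label $\bar h\alpha\in\Delta_0$, and each arrow $\beta$ with tail $x$ a label $\bar t\beta\in\Delta_0$. A loop receives both labels. Form $Q^x$ by replacing $x$ with sinks $v_h$ and sources $v_t$ for $v\in\Delta_0$, so that $\alpha$ ends at $(\bar h\alpha)_h$ and $\beta$ starts at $(\bar t\beta)_t$.

We call $x$ a *$\Delta$-node* if, for such a labelling, $I$ is generated by

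- the paths $\beta\alpha$ with $\bar h\alpha\le\bar t\beta$, and
- a set $R$ of linear combinations of parallel paths of $Q^x$.

We then put $A^x=\Bbbk Q^x/(R)$. If $\Delta$ is Dynkin, we call $x$ a *Dynkin node*.

Fix $\mathbf d$, and put $d=\mathbf d(x)$ and $W=\Bbbk^d$. A *rank function* is an order-preserving map $\mathbf r\colon\Delta_0\to\{0,\dots,d\}$. An *$\mathbf r$-frame* is a family of subspaces $F_v\subset W$ with $\dim F_v=\mathbf r(v)$ and $F_v\subset F_w$ for $v\le w$. It is *compatible* with a representation $M$ if
$$\operatorname{im}M_\alpha\subset F_{\bar h\alpha}\quad(h\alpha=x),\qquad F_{\bar t\beta}\subset\ker M_\beta\quad(t\beta=x).$$
In that case $M$ induces a representation $M^F$ of $Q^x$, with $F_v$ at $v_h$ and $W/F_v$ at $v_t$. Denote its dimension vector by $\mathbf d_{\mathbf r}$. For a closed $GL(\mathbf d_{\mathbf r})$-stable subvariety $D\subset\operatorname{rep}_{Q^x}(\mathbf d_{\mathbf r})$, set
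$$C_{\mathbf r}(D)=\{M\in\operatorname{rep}_Q(\mathbf d)\mid M^F\in D\text{ for some compatible $\mathbf r$-frame }F\}.$$

**Theorem 1.2.** *Let $\operatorname{char}\Bbbk=0$ and let $x$ be a Dynkin node of $A$. For every rank function $\mathbf r$ and every irreducible closed $GL(\mathbf d_{\mathbf r})$-stable $D\subset\operatorname{rep}_{A^x}(\mathbf d_{\mathbf r})$, the set $C_{\mathbf r}(D)$ is an irreducible closed subvariety of $\operatorname{rep}_A(\mathbf d)$, and:*

1. *$C_{\mathbf r}(D)$ is normal if and only if $D$ is normal;*
2. *$C_{\mathbf r}(D)$ has rational singularities if and only if $D$ does.*

*Every irreducible component of $\operatorname{rep}_A(\mathbf d)$ has this form, with $D$ an irreducible component of $\operatorname{rep}_{A^x}(\mathbf d_{\mathbf r})$.*

For $\Delta=\mathbb A_1$, the vertex $x$ is an ordinary node, $C_{\mathbf r}(D)$ is the saturation $GL(d)\cdot D$, and we recover [KL, Theorem 1.2]. Theorem 4.2 below gives generators of the ideal of $C_{\mathbf r}(D)$ for every Dynkin node, loops included.

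Neither hypothesis of Theorem 1.2 can be weakened.

**Theorem 1.3.** *Let $\Delta$ be a forest.*

1. *If $\Delta$ is not Dynkin, there is a finite-dimensional algebra with a $\Delta$-node for which some $D$ is an affine space, while $C_{\mathbf r}(D)$ is a non-normal irreducible component.*
2. *If $\operatorname{char}\Bbbk>0$, there is a finite-dimensional algebra with a $\Delta$-node for which some $D$ is strongly $F$-regular, hence normal, while $C_{\mathbf r}(D)$ is not normal. This includes $\Delta=\mathbb A_1$.*

An algebra is *quadratic monomial* if $I$ is generated by paths of length two. Splitting all its vertices gives the following extension of [KL, Corollary 1.4].

**Corollary 1.4.** *Let $\operatorname{char}\Bbbk=0$ and let $A$ be quadratic monomial. If every vertex is a Dynkin node, then every irreducible component of every $\operatorname{rep}_A(\mathbf d)$ has rational singularities. This applies whenever each vertex is a node, or has at most two incoming arrows, or has at most two outgoing arrows.*

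The number two is optimal, by Proposition 6.2.

To state a converse, let $\Gamma_x$ be the bipartite graph joining an arrow $\alpha$ into $x$ to an arrow $\beta$ out of $x$ when $\beta\alpha\in I$. Put $N(\beta)=\{\alpha\mid\beta\alpha\in I\}$. Let $\Delta_x$ be the Hasse diagram of the nonempty intersections of one or more sets $N(\beta)$, ordered by inclusion. A *domino* is a hexagon with one chord joining opposite vertices.

**Theorem 1.5.** *Let $\operatorname{char}\Bbbk=0$ and let $A$ be quadratic monomial. Assume that $Q$ has no loops and that no $\Gamma_x$ has an induced hexagon or domino. The following are equivalent:*

- *(a) all irreducible components of all $\operatorname{rep}_A(\mathbf d)$ are normal;*
- *(b) all of them have rational singularities;*
- *(c) every vertex is a Dynkin node;*
- *(d) every $\Delta_x$ is a possibly empty disjoint union of ADE Dynkin diagrams.*

We do not obtain a classification of all quadratic monomial algebras: we prove (a)$\Rightarrow$(d) only under the stated assumptions. Also, for $\Delta\ne\mathbb A_1$, Theorem 1.2 covers all irreducible components but need not cover all orbit closures.

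### 1.3. Relation to existing literature

*Node splitting.* The proof in [KL] uses Kempf's theorem on completely reducible bundles [Ke], which does not apply to the bundles arising from general frames. We instead write $C_{\mathbf r}(D)$ as a quotient of the product of $D$ with a local variety. Factoring maps through auxiliary spaces and taking a quotient goes back at least to Kraft and Procesi [KP]. The use of direct summands for the converse implications follows [KL].

*Positive characteristic.* Lőrincz [Lo] extended the normality statement to all characteristics, assuming that the coordinate ring of the saturation has a good filtration. He also noted that such an assumption is needed for collapsing maps in general. Theorem 1.3(2) shows that it cannot be omitted even for nodes, in any positive characteristic.

*Singularities and equations.* Bounding Bott's algorithm by the Tits form is an idea of Sutar [Su] and Lőrincz–Weyman [LW], who treat 1-step orbit closures of Dynkin quivers. Proposition 3.3 is a variant of their argument. It allows arbitrary extra vertices, which we need, and it also bounds the weights of the equations. Set-theoretic rank conditions for the existence of subrepresentations are given in [KR]. Our passage from weights to minors uses the method behind the determinantal description of semi-invariants [DW, DZ, SV].

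*Monomial algebras.* For gentle algebras the geometry reduces to varieties of complexes; see [CCKW, GLS]. Corollary 1.4 includes all string algebras with quadratic relations. Our local varieties are matrix analogues of Lovász–Saks–Schrijver varieties [CW, Li]. The graphs $\Gamma_x$ for which $\Delta_x$ is a forest are studied in [ACF].

## 2. Background

### 2.1. Quivers and varieties

Arrows are written $\alpha\colon t\alpha\to h\alpha$, and paths compose like maps. Varieties are reduced. The generic matrix of $\alpha$ is $X_\alpha$.

In Definition 1.1, the ideal $(R)$ is the image of $I$ under the linear map that kills the paths passing through $x$. Hence $A^x$ does not depend on the choice of $R$.

### 2.2. Singularities

Rational singularities are considered only in characteristic zero, and include normality. Both properties pass to products. We also use the following facts.

- **(S1)** Let $B\subset B'$ be finitely generated domains, with $B$ a direct summand of $B'$ as a $B$-module. If $B'$ is normal, so is $B$. If $B'$ has rational singularities, so does $B$ [Bo]. This applies to retracts of affine varieties and, in characteristic zero, to quotients by reductive groups.
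- **(S2)** In characteristic zero, if $\pi\colon Z\to X$ is proper, $Z$ is smooth and $\mathbf R\pi_*\mathcal O_Z=\mathcal O_X$, then $X$ has rational singularities [Ko, Theorem 1].
- **(S3)** A proper birational morphism $\pi\colon Z\to X$ of irreducible varieties with $X$ normal has connected fibers, and $\pi_*\mathcal O_Z=\mathcal O_X$.

### 2.3. Invariants

Let $\operatorname{char}\Bbbk=0$, and take a quiver without oriented cycles. Consider polynomial functions of a representation $N$, of vectors $\xi$ in the spaces $N_v$, and of covectors $\eta$ in their duals. The invariants of the base change group are generated by the functions $\eta(N_\pi\xi)$, where $\pi$ is a possibly trivial path [LP]. We call this the *fundamental theorem*. For one vertex it is Weyl's first fundamental theorem.

### 2.4. Bott's theorem

Let $\mathcal R$ and $\mathcal Q$ be the tautological sub- and quotient bundles, of ranks $r$ and $s$, on $\operatorname{Gr}(r,N)$. For a partition $\lambda$, put $\lambda_{[u]}=\lambda_1+\dots+\lambda_u$.

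**Lemma 2.1.** *Let $\operatorname{char}\Bbbk=0$ and let $\lambda,\mu$ be partitions. If $H^n(\mathbb S_\lambda\mathcal R\otimes\mathbb S_\mu\mathcal Q^*)\neq0$, then it is an irreducible module $\mathbb S_\tau N$, and there is $0\le u\le\min(r,s)$ with*
$$n\ \le\ \lambda_{[u]}+\mu_{[u]}-u^2\ =\ |\lambda|-(\tau_{s+1}+\dots+\tau_{s+r}).$$

*Proof.* By Bott's theorem [We, Corollary 4.1.9], $\tau$ is obtained by sorting
$$(-\mu_s,\dots,-\mu_1,\lambda_1,\dots,\lambda_r)$$
into non-increasing order, using $n$ exchanges $(a,b)\mapsto(b-1,a+1)$. The entry $\lambda_i$ crosses $-\mu_j$ exactly when $\lambda_i+\mu_j\ge i+j$. These pairs $(i,j)$ form a Young diagram $\nu$ with $n$ boxes. Let $u$ be the side of its Durfee square, and $\nu'$ its transpose.

After sorting, $\lambda_i$ has become $\lambda_i-\nu_i$ and $-\mu_j$ has become $\nu'_j-\mu_j$. For $i\le u$, the entry $\lambda_i$ has crossed $-\mu_i$, so $\lambda_i-\nu_i\ge\nu'_i-\mu_i$. Hence
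$$n=\sum_{i\le u}(\nu_i+\nu_i')-u^2\le\lambda_{[u]}+\mu_{[u]}-u^2.$$
The last $r$ entries of $\tau$ are the $\lambda_i-\nu_i$ with $i>u$ and the $\nu'_j-\mu_j$ with $j\le u$. The equality follows from $\sum_{j\le u}\nu'_j-\sum_{i>u}\nu_i=u^2$. ∎

## 3. Node splitting and frames

### 3.1. Local varieties

Let $\mathsf H,\mathsf T$ be finite sets with maps $\bar h\colon\mathsf H\to\Delta_0$ and $\bar t\colon\mathsf T\to\Delta_0$. Given vector spaces $V_i$ and $U_j$, put
$$E=\prod_{i\in\mathsf H}\operatorname{Hom}(V_i,W)\times\prod_{j\in\mathsf T}\operatorname{Hom}(W,U_j).$$
A frame $F$ is *compatible* with $y=(a,b)\in E$ if $\operatorname{im}a_i\subset F_{\bar hi}$ and $F_{\bar tj}\subset\ker b_j$ for all $i,j$. Let $Z_{\mathbf r}$ be the variety of compatible pairs $(F,y)$ with $F$ an $\mathbf r$-frame. Let $Y_{\mathbf r}\subset E$ be its image.

The $\mathbf r$-frames form a tower of Grassmann bundles: start at any vertex of each component of $\Delta$, and add one neighbor at a time. The variety $Z_{\mathbf r}$ is a vector bundle over this tower. Thus $Y_{\mathbf r}$ is closed and irreducible.

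### 3.2. Gluing

Assume $\operatorname{char}\Bbbk=0$ for the rest of this section, and let $x$ be a $\Delta$-node. In this subsection take $\mathsf H=\mathsf T=\Delta_0$ with the identity labels, $V_v=\Bbbk^{\mathbf r(v)}$ and $U_v=\Bbbk^{d-\mathbf r(v)}$. We regard $V_v$ and $U_v$ as the spaces at $v_h$ and $v_t$.

The group $K=\prod_v GL(V_v)\times GL(U_v)$ acts on both $\operatorname{rep}_{Q^x}(\mathbf d_{\mathbf r})$ and $E$. Define a $K$-invariant map
$$\mu\colon\operatorname{rep}_{Q^x}(\mathbf d_{\mathbf r})\times E\to\operatorname{rep}_Q(\mathbf d),\qquad \mu(N,(a,b))_\alpha=a_{\bar h\alpha}N_\alpha b_{\bar t\alpha}.$$
Here and below, a factor is omitted when the corresponding end of $\alpha$ is not $x$. For linear maps $\phi_v\colon W\to V_v$ and $\psi_v\colon U_v\to W$, define
$$\rho_{\phi,\psi}\colon\operatorname{rep}_Q(\mathbf d)\to\operatorname{rep}_{Q^x}(\mathbf d_{\mathbf r}),\qquad\rho_{\phi,\psi}(M)_\alpha=\phi_{\bar h\alpha}M_\alpha\psi_{\bar t\alpha}.$$

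**Lemma 3.1.** *Let $D\subset\operatorname{rep}_{Q^x}(\mathbf d_{\mathbf r})$ be closed and $GL(\mathbf d_{\mathbf r})$-stable.*

1. *The set $C_{\mathbf r}(D)$ is closed, and $\mu$ identifies it with $(D\times Y_{\mathbf r})/\!/K$.*
2. *Every $\rho_{\phi,\psi}$ maps $C_{\mathbf r}(D)$ into $D$, and $D$ is a retract of $C_{\mathbf r}(D)$.*

*Proof.* The monoid $\mathcal M=\prod_v\operatorname{End}(V_v)\times\operatorname{End}(U_v)$ acts by
$$((g,g')\cdot N)_\alpha=g_{\bar h\alpha}N_\alpha g'_{\bar t\alpha}.$$
Its invertible elements are dense and act by base change, so $\mathcal M\cdot D=D$.

Let $N\in D$, and let $F$ be compatible with $y$. Then $F$ is compatible with $\mu(N,y)$, and in suitable bases $\mu(N,y)^F\in\mathcal M\cdot N$. Conversely, if $M^F\in D$, then $M=\mu(M^F,y)$, where $y$ consists of the inclusions $F_v\to W$ and the projections $W\to W/F_v$. Hence $C_{\mathbf r}(D)=\mu(D\times Y_{\mathbf r})$.

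Apply the fundamental theorem first to the groups $GL(V_v)$ and then to the groups $GL(U_v)$. It shows that the coordinates of $\mu$ generate the $K$-invariants on $\operatorname{rep}_{Q^x}(\mathbf d_{\mathbf r})\times E$. Since $K$ is linearly reductive, they also generate $\Bbbk[D\times Y_{\mathbf r}]^K$. This proves (1).

For (2), note that
$$\rho_{\phi,\psi}\big(\mu(N,(a,b))\big)=(\phi_va_v,\ b_v\psi_v)_v\cdot N\in D.\tag{3.1}$$
Choose $y=(a,b)\in Y_{\mathbf r}$ with all $a_v$ injective and all $b_v$ surjective. Choose $\phi,\psi$ with $\phi_va_v=1$ and $b_v\psi_v=1$. Then $\rho_{\phi,\psi}$ is a left inverse of $N\mapsto\mu(N,y)$. ∎

**Lemma 3.2.** *The variety $\operatorname{rep}_A(\mathbf d)$ is the union of the $C_{\mathbf r}(D)$, where $\mathbf r$ runs over rank functions and $D$ over irreducible components of $\operatorname{rep}_{A^x}(\mathbf d_{\mathbf r})$.*

*Proof.* If $M$ has a compatible frame $F$, then $M_\beta M_\alpha=0$ whenever $\bar h\alpha\le\bar t\beta$. Conversely, if these equations hold, then $F_v=\sum_{\bar h\alpha\le v}\operatorname{im}M_\alpha$ is a compatible frame.

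A relation in $R$ evaluates on $M$ to its value on $M^F$, possibly preceded by a surjection and followed by an injection. So it holds on $M$ exactly when it holds on $M^F$. ∎

### 3.3. Representations having a subrepresentation

Let $\Theta$ be a quiver with dimension vectors $\mathbf n=\mathbf r+\mathbf s$. Put $N_v=\Bbbk^{\mathbf n(v)}$ and $S=\Bbbk[\operatorname{rep}_\Theta(\mathbf n)]$. For an irreducible $GL(\mathbf n)$-module $\mathbb S_\tau=\bigotimes_v\mathbb S_{\tau^v}N_v$, put
$$\omega(\tau)=\sum_v\ \sum_{i>\mathbf s(v)}\tau^v_i .$$

**Proposition 3.3.** *Suppose that the full subquiver on the vertices with $0<\mathbf r(v)<\mathbf n(v)$ is Dynkin or empty. Let $X\subset\operatorname{rep}_\Theta(\mathbf n)$ be the variety of representations having a subrepresentation of dimension $\mathbf r$. Then $X$ has rational singularities, and its ideal is generated by submodules $\mathbb S_\tau\subset S$ with $\omega(\tau)>0$.*

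*Proof.* Put $\mathrm{Gr}=\prod_v\operatorname{Gr}(\mathbf r(v),N_v)$. The pairs consisting of a subrepresentation and a representation form a subbundle $Z\subset\mathrm{Gr}\times\operatorname{rep}_\Theta(\mathbf n)$ with image $X$. Its structure sheaf is resolved by the Koszul complex on
$$\mathcal E=\bigoplus_{e\in\Theta_1}\mathcal R_{te}\otimes\mathcal Q_{he}^*.$$
We claim that if $k>0$ and $\mathbb S_\tau$ occurs in $H^n(\mathrm{Gr},\bigwedge^k\mathcal E)$, then
$$k-n\ \ge\ \omega(\tau)\ \ge\ 1.\tag{3.2}$$

Take a summand $\bigotimes_v\mathbb S_{\lambda^v}\mathcal R_v\otimes\mathbb S_{\mu^v}\mathcal Q_v^*$ of $\bigwedge^k\mathcal E$ contributing $\mathbb S_\tau$. Then $\sum_v|\lambda^v|=k$. Let $u_v$ be given by Lemma 2.1, and put
$$\sigma=\sum_v\big(\lambda^v_{[u_v]}+\mu^v_{[u_v]}-u_v^2\big).$$
The lemma gives $n\le\sigma=k-\omega(\tau)$, so we must show $\sigma<k$. This is clear if $u=0$.

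Suppose $u\neq0$. A fiber of $\mathcal E$ has a weight basis indexed by triples $(e,i,j)$ with $i\le\mathbf r(te)$ and $j\le\mathbf s(he)$. The highest weight $(\lambda^v,\mu^v)_v$ is the sum of the weights of $k$ distinct triples. A triple contributes $1$ to $\sum_v(\lambda^v_{[u_v]}+\mu^v_{[u_v]})$ for each of the conditions $i\le u_{te}$ and $j\le u_{he}$ that it satisfies. At most $\sum_eu_{te}u_{he}$ triples satisfy both. Therefore
$$\sigma\le k-\Big(\sum_vu_v^2-\sum_eu_{te}u_{he}\Big).$$
Since $u_v\le\min(\mathbf r(v),\mathbf s(v))$, the vector $u$ is supported on the Dynkin subquiver. The Tits form is positive definite there, which proves (3.2).

Now consider the equivariant spectral sequence
$$E_1^{-k,n}=H^n\big(\mathrm{Gr},{\textstyle\bigwedge^k}\mathcal E\big)\otimes S\ \Longrightarrow\ H^{n-k}(Z,\mathcal O_Z).$$
By (3.2), its only nonzero term in nonnegative total degree is $E_1^{0,0}=S$. Hence $H^{>0}(Z,\mathcal O_Z)=0$ and $S\to H^0(Z,\mathcal O_Z)$ is surjective. The kernel is the ideal of $X$, so $X$ has rational singularities by (S2).

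The same spectral sequence filters this ideal by equivariant quotients of the modules $H^{k-1}(\mathrm{Gr},\bigwedge^k\mathcal E)\otimes S$. Complete reducibility and (3.2) give the assertion on generators. ∎

## 4. Main results

In this section $\operatorname{char}\Bbbk=0$ and $\Delta$ is Dynkin.

### 4.1. Singularities

Given data as in §3.1, let $\Theta$ be the forest obtained from $\Delta$ by adding a source $i\to\bar hi$ for each $i\in\mathsf H$ and a sink $\bar tj\to j$ for each $j\in\mathsf T$. Place $W$ at every vertex of $\Delta$, and $V_i,U_j$ at the new vertices. Extend $\mathbf r$ by $\mathbf r(i)=\dim V_i$ and $\mathbf r(j)=0$. Proposition 3.3 applies and gives a variety $X$.

**Proposition 4.1.** *The variety $Y_{\mathbf r}$ has rational singularities. Its ideal is obtained from that of $X$ by setting the maps along the arrows of $\Delta$ equal to the identity.*

*Proof.* Consider the open subset of representations of $\Theta$ in which the arrows of $\Delta$ act invertibly. Since $\Delta$ is a forest, base change at all but one vertex of each component identifies this set with $GL(W)^{\Delta_1}\times E$. Its intersection with $X$ becomes $GL(W)^{\Delta_1}\times Y_{\mathbf r}$. Both claims follow. ∎

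*Proof of Theorem 1.2.* By Lemmas 3.1 and 3.2, $C_{\mathbf r}(D)$ is a closed irreducible subvariety of $\operatorname{rep}_A(\mathbf d)$, and every component has the stated form.

If $D$ is normal, or has rational singularities, then so does $D\times Y_{\mathbf r}$ by Proposition 4.1. The property passes to the quotient $C_{\mathbf r}(D)$ by (S1). Conversely, either property passes from $C_{\mathbf r}(D)$ to its retract $D$. ∎

### 4.2. Defining ideals

Let $z$ be a variable. An *admissible matrix* $\Phi$ is a block matrix of the following kind. Each block column has a type, which is a vertex $v$ of $\Delta$ or an arrow $\alpha$ into $x$. Each block row has a type, which is a vertex $w$ of $\Delta$ or an arrow $\beta$ out of $x$. Types may be repeated. Each block is a $\Bbbk$-linear combination of the matrices allowed in this table.

| | column of type $v$ | column of type $\alpha$ |
|---|---|---|
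| row of type $w$ | $1_W$ if $v\le w$; $\ zX_\gamma$ for loops $\gamma$ at $x$ with $v\le\bar t\gamma$ and $\bar h\gamma\le w$ | $X_\alpha$ if $\bar h\alpha\le w$ |
| row of type $\beta$ | $X_\beta$ if $v\le\bar t\beta$ | $0$ |

Summing over the block columns and block rows whose types are vertices, put
$$c(\Phi)=\sum_{\text{columns }v}(d-\mathbf r(v))+\sum_{\text{rows }w}\mathbf r(w).$$

**Theorem 4.2.** *Let $D\subset\operatorname{rep}_{Q^x}(\mathbf d_{\mathbf r})$ be closed and $GL(\mathbf d_{\mathbf r})$-stable, and let $\mathcal P$ generate its radical ideal. The radical ideal of $C_{\mathbf r}(D)$ in $\Bbbk[\operatorname{rep}_Q(\mathbf d)]$ is generated by:*

1. *the coefficients of $z^k$ in the $m\times m$ minors of admissible matrices $\Phi$, for $m+k>c(\Phi)$;*
2. *the polynomials $f\circ\rho_{\phi,\psi}$, for $f\in\mathcal P$ and all $\phi,\psi$.*

*Proof.* The polynomials (2) vanish by Lemma 3.1.

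For (1), evaluate at a representation with a compatible frame $F$. In the source of $\Phi$, let $\mathcal F$ be the sum of the $F_v$ and of the entire blocks of arrow type. In the target, let $\mathcal F'$ be the sum of the $F_w$. Then $c(\Phi)=\operatorname{codim}\mathcal F+\dim\mathcal F'$.

The constant part of $\Phi$ maps $\mathcal F$ into $\mathcal F'$. The coefficient of $z$ kills $\mathcal F$ and has image in $\mathcal F'$. So, in adapted bases, all nonzero entries lie in $c(\Phi)$ distinguished rows and columns, and $z$ occurs only where a distinguished row meets a distinguished column. A nonzero term of degree $k$ in an $m\times m$ minor therefore has $m+k\le c(\Phi)$.

We prove generation in three steps.

*Step 1: the local variety.* Let $\mathsf H$ and $\mathsf T$ be the sets of arrows into and out of $x$, with $V_\alpha=\Bbbk^{\mathbf d(t\alpha)}$ and $U_\beta=\Bbbk^{\mathbf d(h\beta)}$. Consider admissible matrices without $z$, with $a_\alpha,b_\beta$ in place of $X_\alpha,X_\beta$. We show that their minors of size greater than $c(\Phi)$ generate the ideal of $Y_{\mathbf r}$.

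By Propositions 3.3 and 4.1, it suffices to treat a submodule $\mathbb S_\tau\subset S$ with $\omega(\tau)>0$. Regard the positive and negative parts of each $\tau^v$ as Young diagrams. Then $\mathbb S_\tau$ is a quotient of a tensor product with one factor $\bigwedge^\ell N_v$ for each positive column of height $\ell$, and one factor $\bigwedge^\ell N_v^*$ for each negative column of height $\ell$.

An equivariant map from this tensor product to $S$ is an invariant function of a representation, of vectors $\xi_i$, and of covectors $\eta_j$. It is multilinear in the vectors and covectors, and alternating within each group belonging to one column. By the fundamental theorem, the numbers of vectors and covectors are equal, say to $m$. Moreover, the function is a linear combination of antisymmetrized products of the $\eta_j(N_\pi\xi_i)$.

There is at most one path $\pi$ between two vertices of $\Theta$. Hence each antisymmetrized product is a multiple of a coefficient of
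$$\det\big(y_{[j],[i]}\ \eta_j(N_\pi\xi_i)\big)_{j,i},$$
viewed as a polynomial in variables $y_{[j],[i]}$ indexed by pairs of groups. An entry is zero if there is no path.

Specialize these variables to scalars, and the $\xi_i,\eta_j$ to basis vectors. We find that $\mathbb S_\tau$ lies in the span of $m\times m$ minors of block matrices whose blocks are multiples of the $N_\pi$. Such a minor takes $\ell$ columns from the block column of a positive column of height $\ell$. It takes $\ell$ rows from the block row of a negative column of height $\ell$.

The inequality $\omega(\tau)>0$ says
$$m>\sum_{\text{positive columns}}\min(\ell,\mathbf s(v))+\sum_{\text{negative columns}}\min(\ell,\mathbf r(v)).$$
Use Laplace expansion to remove the block columns with $\ell\le\mathbf s(v)$ and the block rows with $\ell\le\mathbf r(v)$. This removes all block columns at the added sinks and all block rows at the added sources. The minor then lies in the ideal of minors of size greater than $c(\Phi)$ of the remaining matrix $\Phi$.

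Now set the arrows of $\Delta$ equal to the identity. The matrix becomes admissible, except for blocks $\kappa\,b_\beta a_\alpha$ with $\kappa\in\Bbbk$ and $\bar h\alpha\le\bar t\beta$. To remove such a block, add a block row and a block column of type $\bar h\alpha$, and replace it by
$$\begin{pmatrix}0&-\kappa b_\beta\\ a_\alpha&1_W\end{pmatrix}.$$
By the Schur complement formula, each old minor is a minor of the new matrix, of size larger by $d$. The number $c(\Phi)$ also increases by $d$. This completes Step 1.

*Step 2: loops.* Let $C=C_{\mathbf r}(\operatorname{rep}_{Q^x}(\mathbf d_{\mathbf r}))$. We show that (1) generates its ideal. Arrows not incident to $x$ play no role.

For a loop $\gamma$ at $x$, identify $V_\gamma$ and $U_\gamma$ with one space $L_\gamma=\Bbbk^d$, and put $X_\gamma=a_\gamma b_\gamma$. For the other arrows put $X_\alpha=a_\alpha$ and $X_\beta=b_\beta$. This is the quotient map of $E$ by $K'=\prod_\gamma GL(L_\gamma)$, and it maps $Y_{\mathbf r}$ onto $C$. So the ideal of $C$ consists of the $K'$-invariants in the ideal of $Y_{\mathbf r}$.

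Take an $m\times m$ minor from Step 1. View it as a multilinear function of the vectors in $L_\gamma$ selecting its columns of type $\gamma$, and of the covectors selecting its rows of type $\gamma$. By the fundamental theorem, the invariants in question are generated by the following contractions. We contract $k$ pairs consisting of a vector and a covector, fill the remaining vector slots with columns of $b_\gamma$, and fill the remaining covector slots with rows of $a_\gamma$.

The filling replaces $a_\gamma$ or $b_\gamma$ by $X_\gamma$. Thus, up to sign, the result is a sum over the contracted indices of determinants
$$\det\begin{pmatrix}\Phi'&c_1\ \cdots\ c_k\\ \begin{matrix}r_1\\ \vdots\\ r_k\end{matrix}&0\end{pmatrix}.$$
Here $\Phi'$ is an $(m-k)\times(m-k)$ submatrix of an admissible matrix $\Phi$ without $z$, and $m>c(\Phi)$.

Up to sign, this determinant is the coefficient of $z_1\cdots z_k$ in $\det(\Phi'+\sum_iz_ic_ir_i)$. That coefficient is linear in each matrix $c_ir_i$. Summing over the contracted index turns $c_ir_i$ into a submatrix of a block matrix $B_i$. The blocks of $B_i$ are multiples of one $X_\gamma$, in positions where $zX_\gamma$ is allowed.

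By polarization, the result is a linear combination of coefficients of $z^k$ in $(m-k)\times(m-k)$ minors of admissible matrices $\Phi+z\sum_i\kappa_iB_i$. These are of type (1).

*Step 3: the subvariety $D$.* Return to the notation of §3.2, and let $I_D$ be the ideal of $D$. By Lemma 3.1, the ideal of $C_{\mathbf r}(D)$ in $\Bbbk[C]$ is the image of $(I_D\otimes\Bbbk[E])^K$.

Consider the maps $E\to\mathcal M$ given by $(a,b)\mapsto(\phi_va_v,b_v\psi_v)_v$. The pullbacks of $\Bbbk[\mathcal M]$ along these maps span $\Bbbk[E]$. Indeed, for each factor of $E$, their span is stable under both general linear groups and contains every highest weight vector in the Cauchy decomposition.

Hence $(I_D\otimes\Bbbk[E])^K$ is spanned by pullbacks of elements $\theta\in(I_D\otimes\Bbbk[\mathcal M])^K$. Invariance and density give $\theta(N,g)=f(g\cdot N)$, where $f=\theta(-,1)\in I_D$. By (3.1), the pullback of $\theta$ is $f\circ\rho_{\phi,\psi}\circ\mu$. Since $\mathcal P$ generates $I_D$, the theorem follows. ∎

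**Remark 4.3.** The generating set is far from minimal. For $\Delta=\mathbb A_1$, the shorter list in [KL, Theorem 1.3] suffices. Its minors come from a single block row or block column. Its products $X_\beta X_\alpha$ come from $\left(\begin{smallmatrix}X_\alpha&1\\0&X_\beta\end{smallmatrix}\right)$, and its traces from $1+zX_\gamma$.

## 5. Necessity of the hypotheses

For a bipartite graph $\Gamma$ on $\mathsf H\sqcup\mathsf T$, put
$$E_\Gamma=\{(a,b)\in E\mid b_ja_i=0\text{ for every edge }ij\}.$$
This is a representation variety of a finite-dimensional quadratic monomial algebra $\Lambda_\Gamma$ on a star-shaped quiver.

### 5.1. Forests that are not Dynkin

The characteristic is arbitrary here.

**Proposition 5.1.** *Let $\Delta$ be a forest that is not Dynkin, and let $\Gamma$ join $i$ to $j$ when $\bar hi\le\bar tj$. Assume:*

$(*)$ *every vertex of $\Delta$ with at most one incoming arrow lies in $\bar h(\mathsf H)$, and every vertex with at most one outgoing arrow lies in $\bar t(\mathsf T)$.*

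*Then for suitable $d$ and $\mathbf r$, with all $V_i=U_j=W$, the variety $Y_{\mathbf r}$ is a non-normal irreducible component of $E_\Gamma$.*

*Proof.* The forest contains an extended Dynkin subquiver. Let $\delta$ be its minimal positive imaginary root, extended by zero. A general representation $N$ of dimension $2\delta$ is a direct sum of two non-isomorphic simple regular representations of dimension $\delta$; see [Ka, CB]. A subrepresentation of dimension $\delta$ has defect zero and is therefore regular. Thus $N$ has exactly two such subrepresentations.

We first realize $N$ as a quotient of frames. Put $W_0=\bigoplus_vN_v$ and $m=\dim W_0$. The subspaces $P_w=\bigoplus_{v\le w}N_v$ form a frame in $W_0$. The maps along paths give a surjection of representations $P\to N$; call its kernel $P'$. In $W=\Bbbk^m\oplus W_0\oplus\Bbbk^m$, put
$$F'_v=\Bbbk^m\oplus P'_v\oplus0,\qquad F''_v=\Bbbk^m\oplus P_v\oplus0.$$
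Then $F''/F'\cong N$. Let $\mathbf r=\underline{\dim}\,F'+\delta$. This is a rank function, since it is the dimension vector of a frame between $F'$ and $F''$. All three rank functions take values in $[m,2m]$, and $d=3m$.

Call a frame *spanned* if $F_v=\sum_{w\to v}F_w$ at every vertex with at least two incoming arrows. Call it *cospanned* if $F_v=\bigcap_{v\to w}F_w$ at every vertex with at least two outgoing arrows. A general frame with dimensions in $[m,2m]$ has both properties. To check the condition at $v$, start the tower of §3.1 at $v$ and choose the neighboring subspaces generally.

The pairs $F'\subset F''$ with the above dimensions also form a tower of Grassmann bundles, which can be started at any vertex $v$. Along an arrow $w\to v$, choose $F'_w\subset F'_v$ freely, and then $F''_w$ between $F'_w$ and $F''_v$. Along an arrow $v\to w$, choose $F''_w\supset F''_v$ freely, and then $F'_w$ between $F'_v$ and $F''_w$. This variety is irreducible. So for a general pair, $F'$ is spanned, $F''$ is cospanned, and $F''/F'$ has exactly two subrepresentations of dimension $\delta$. Fix such a pair.

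For $y=(a,b)\in E_\Gamma$, put
$$F^-_v(y)=\sum_{\bar hi\le v}\operatorname{im}a_i,\qquad F^+_v(y)=\bigcap_{v\le\bar tj}\ker b_j .$$
Then $F^-(y)\subset F^+(y)$, and the frames compatible with $y$ are exactly those between them. Choose $y$ with $\operatorname{im}a_i=F'_{\bar hi}$ and $\ker b_j=F''_{\bar tj}$. Induction along the order of $\Delta$, using $(*)$, gives $F^-(y)=F'$ and $F^+(y)=F''$. The fiber of $Z_{\mathbf r}\to Y_{\mathbf r}$ over $y$ therefore has exactly two points.

The same induction gives $F^-(y')=F=F^+(y')$ for general $(F,y')\in Z_{\mathbf r}$. So the conditions
$$\dim F^-_v\ge\mathbf r(v)\ge\dim F^+_v\qquad(v\in\Delta_0)$$
define a nonempty open subset of $E_\Gamma$. On it, $F^-=F^+$ is the unique compatible $\mathbf r$-frame, and it varies algebraically. Hence $Y_{\mathbf r}$ is a component and $Z_{\mathbf r}\to Y_{\mathbf r}$ is birational. By (S3), $Y_{\mathbf r}$ is not normal. ∎

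*Proof of Theorem 1.3(1).* Take $\mathsf H=\mathsf T=\Delta_0$ and $A=\Lambda_\Gamma$. The center $x$ is a $\Delta$-node, and $A^x$ has no relations. For $D=\operatorname{rep}_{Q^x}(\mathbf d_{\mathbf r})$ we have $C_{\mathbf r}(D)=Y_{\mathbf r}$. ∎

### 5.2. Positive characteristic

*Proof of Theorem 1.3(2).* Let $\operatorname{char}\Bbbk=p$, and put $n=2p$ and $N=n(n+2)$. Let $Q$ have $N$ arrows from a vertex $y$ to a vertex $x$, with $\mathbf d(y)=1$ and $\mathbf d(x)=3$. Give all arrows the same label, and take $\mathbf r$ constant equal to $2$.

If one prefers a node that is not a sink, add an arrow from $x$ to a new vertex of dimension zero, with the same label and with all compositions zero.

A representation of $Q$ is a matrix with rows $w_1,w_2,w_3\in\Bbbk^N$. A representation of $Q^x$ is a matrix with rows $u,v\in\Bbbk^N$. Index coordinates by pairs $(k,l)$ with $0\le k\le n+1$ and $1\le l\le n$, and put
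$$f(w)=\sum_k\prod_lw_{kl},\qquad f(su+tv)=\sum_{i=0}^nc_i(u,v)\,s^{n-i}t^i.$$
Let $J=(c_0,\dots,c_n)$. Its zero set $D$ is stable under $GL(\mathbf d_{\mathbf r})$.

*The ideal $J$ is prime and $D$ is strongly $F$-regular.* Give $u_{kl}$ weight $-k^2$ and $v_{kl}$ weight $2kn-k^2$. Choose a monomial order refining first degree and then weight. The monomials of $c_i$ in the $k$th block of variables have weight $n(i^2-(k-i)^2)$. So the leading monomial of $c_i$ is a squarefree monomial in the $i$th block. These monomials are pairwise coprime, hence $J$ is a radical complete intersection ideal.

Let $\theta$ be the product of the $2\times2$ minors of the last block, $k=n+1$. Its leading monomial is coprime to those of the $c_i$, so it is a nonzerodivisor modulo $J$. Multiplication of $n$ linear binary forms has surjective differential when the forms are pairwise non-proportional. Thus $D$ is smooth where $\theta\neq0$.

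For large $q=p^e$, the leading monomial of $\theta\,(c_0\cdots c_n)^{q-1}$ has all exponents less than $q$. Therefore
$$\theta\,(J^{[q]}:J)\not\subset\mathfrak m^{[q]},$$
where $\mathfrak m$ is the ideal of the origin. For a reduced graded ring that is regular after inverting the homogeneous nonzerodivisor $\theta$, this is Glassbrenner's criterion for strong $F$-regularity [Gl]. In particular $D$ is normal. Being a cone, it is connected, hence irreducible.

*The variety $C=C_{\mathbf r}(D)$ is not normal.* Let $\mathcal S$ be the variety of $3\times2$ matrices of rank two, with rows $(s_i,t_i)$. The map
$$Z=(\mathcal S\times D)/GL_2\to C,\qquad w_i=s_iu+t_iv,$$
is proper. It is an isomorphism over the nonempty open set of matrices of rank two, so it is birational.

Put $g(w,w')=\sum_kw'_{k1}w_{k2}\cdots w_{kn}$, so that $g(w,w)=f(w)$. Over $\Bbbk[D]$, the polynomial $g(su+tv,s'u+t'v)$ is linear in $(s',t')$ and vanishes for $(s',t')=(s,t)$. Hence
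$$g(su+tv,s'u+t'v)=(st'-s't)\,\gamma(s,t)$$
for a form $\gamma\in\Bbbk[D][s,t]$ of degree $n-2$. The regular function
$$h=\gamma(s_1,t_1)\,(s_2t_3-s_3t_2)=g(w_1,w_2)\,\frac{s_2t_3-s_3t_2}{s_1t_2-s_2t_1}$$
is $GL_2$-invariant, by the second expression. So it is a function on $Z$.

Suppose $C$ is normal. By (S3), $h$ is the pullback of a polynomial $H(w_1,w_2,w_3)$, which we may take of multidegree $(n-2,1,1)$. Evaluate at the points of $\mathcal S$ with rows $(1,0),(0,1),(0,1)$ and with rows $(1,0),(1,0),(0,1)$. This gives
$$H(u,v,v)\in J,\qquad H(u,u,v)-g(u,v)\in J.$$
By their bidegrees, these polynomials are scalar multiples of $c_2$ and $c_1$, respectively.

Now $c_i(u,u)=\binom ni f(u)$, and $p$ divides both $\binom n1$ and $\binom n2$. Setting $v=u$ therefore gives the polynomial identities $H(u,u,u)=0$ and $H(u,u,u)=f(u)$. This is a contradiction. ∎

## 6. Quadratic monomial algebras

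### 6.1. Algebras whose vertices are Dynkin nodes

*Proof of Corollary 1.4.* Splitting a vertex gives another quadratic monomial algebra, with the same relations through the remaining vertices. After splitting all the original vertices we obtain a quiver without relations, whose representation varieties are affine spaces. The first claim follows by repeated use of Theorem 1.2.

Suppose the arrows into $x$ are among $\alpha_1,\alpha_2$. Let $\Delta$ be $1\to3\leftarrow2$ together with an isolated vertex $0$. Label $\alpha_i$ by $i$. Label an outgoing arrow $\beta$ by $0$, $1$, $2$ or $3$ according as $N(\beta)$ is $\varnothing$, $\{\alpha_1\}$, $\{\alpha_2\}$ or $\{\alpha_1,\alpha_2\}$. Then $x$ is a Dynkin node. The case of two outgoing arrows is dual. ∎

### 6.2. Non-normal components

**Lemma 6.1.** *Let $A$ be quadratic monomial, let $x$ be a vertex without loops, and let $\Gamma$ be an induced subgraph of $\Gamma_x$. If some $E_\Gamma$ has a non-normal irreducible component, then so does some $\operatorname{rep}_A(\mathbf d)$.*

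*Proof.* Place $W$ at $x$. At each other vertex $y$, place the direct sum of the $V_\alpha$ for arrows $\alpha\colon y\to x$ in $\Gamma$ and the $U_\beta$ for arrows $\beta\colon x\to y$ in $\Gamma$. Extension by zero defines $\iota\colon E_\Gamma\to\operatorname{rep}_A(\mathbf d)$. Taking the corresponding blocks defines a left inverse $\rho\colon\operatorname{rep}_A(\mathbf d)\to E_\Gamma$.

Let $Y$ be a component of $E_\Gamma$, and let $C$ be a component containing $\iota(Y)$. Then $\rho(C)$ is irreducible and contains $Y$, so it equals $Y$. Thus $Y$ is a retract of $C$, and (S1) applies. ∎

**Proposition 6.2.** *Let $\Gamma$ be a cycle of length $2n\ge8$, or a hexagon with one pendant vertex attached to each of its three vertices in $\mathsf H$. Then some $E_\Gamma$ has a non-normal irreducible component.*

*Proof.* Put $n=3$ in the second case, and take indices in $\mathbb Z/n$. Let $W=\Bbbk^n\oplus\Bbbk^n$. We have maps $a_k\colon\Bbbk^3\to W$ and $b_k\colon W\to\Bbbk^{2n-5}$, with $b_ka_k=b_ka_{k+1}=0$. For $n=3$ we also have maps $b'_k\colon W\to\Bbbk^3$ with $b'_ka_k=0$.

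Let $\mathcal B$ be the projective variety of families of subspaces $(F_k,G_k)$ of dimensions $3$ and $5$ with $F_k+F_{k+1}\subset G_k$. Call a family compatible with a point of $E_\Gamma$ if $\operatorname{im}a_k\subset F_k$, $G_k\subset\ker b_k$ and, for $n=3$, $F_k\subset\ker b'_k$.

Let $\mathcal B^\circ$ be the open subset where each $F_k\cap F_{k+1}$ is a line and consecutive lines are distinct. It is irreducible. Indeed, it is the image of an open set of tuples of vectors $(p_k,q_k)$ under
$$F_k=\langle p_{k-1},p_k,q_k\rangle,\qquad G_k=F_k+F_{k+1}.$$
The compatible pairs over $\mathcal B^\circ$ form a vector bundle. Let $Z$ be its closure in $\mathcal B\times E_\Gamma$, and $Y$ its image in $E_\Gamma$. Where all maps have maximal rank, $F_k=\operatorname{im}a_k$ and $G_k=\ker b_k$ is the unique compatible family. So $Y$ is a component, and $Z\to Y$ is birational.

In $\Bbbk^n$, put $L_k=\langle e_{k-1},e_k\rangle$ and $K_k=L_k+L_{k+1}$. For $\lambda\neq0$, let $\ell_k(\lambda)$ be the line spanned by $e_{k-1}-e_k$ if $k\ne0$, and by $e_{-1}-\lambda e_0$ if $k=0$. The natural maps
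$$L_k/\ell_k(\lambda)\ \longrightarrow\ K_k/\big(\ell_k(\lambda)+\ell_{k+1}(\lambda)\big)\ \longleftarrow\ L_{k+1}/\ell_{k+1}(\lambda)$$
are isomorphisms of lines. Their composite around the cycle is multiplication by $\lambda$.

Choose distinct nonzero $\lambda,\lambda'$, and a point $y\in E_\Gamma$ with
$$\operatorname{im}a_k=\ell_k(\lambda)\oplus\ell_k(\lambda'),\qquad\ker b_k=K_k\oplus K_k,$$
and with $\ker b'_k=L_k\oplus L_k$ if $n=3$. Every compatible family has $F_k\subset L_k\oplus L_k$. For $n\ge4$ this follows from $K_{k-1}\cap K_k=L_k$.

Thus compatible families correspond to eigenlines of $\operatorname{diag}(\lambda,\lambda')$. There are exactly two, given by
$$F_k=L_k\oplus\ell_k(\lambda')\qquad\text{and}\qquad F_k=\ell_k(\lambda)\oplus L_k.$$
Both lie in $\mathcal B^\circ$. The fiber of $Z\to Y$ over $y$ is disconnected, so $Y$ is not normal. ∎

The second graph has three incoming arrows. Hence two cannot be replaced by three in Corollary 1.4.

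### 6.3. The classification

*Proof of Theorem 1.5.* Consider the arrows at $x$ that are not isolated in $\Gamma_x$. Label them by vertices of $\Delta_x$, setting
$$\bar t\beta=N(\beta),\qquad \bar h\alpha=\bigcap_{\alpha\in N(\beta)}N(\beta).$$
Then $\beta\alpha\in I$ if and only if $\bar h\alpha\le\bar t\beta$. Add two isolated vertices to $\Delta_x$ to label the remaining incoming and outgoing arrows. This proves (d)$\Rightarrow$(c). Corollary 1.4 gives (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is immediate.

Assume (a). By Lemma 6.1 and Proposition 6.2, $\Gamma_x$ has no induced cycle of length at least eight. By hypothesis it has no induced hexagon or domino. By a theorem of Bandelt and Mulder [BM, Corollaries 3 and 4], each connected component of such a bipartite graph is built from one vertex by repeatedly adding pendant vertices and twins. A twin is a new vertex with the same neighbors as an existing one.

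It follows that $\Delta_x$ has no cycles; compare [ACF]. Indeed, adding a twin does not change $\Delta_x$. Adding a pendant $\beta$ at $\alpha$ adds at most the element $\{\alpha\}$, which is minimal and has at most one cover. The case of a pendant $\alpha$ is symmetric, because $\Delta_x$ is the Hasse diagram of the maximal complete bipartite subgraphs of $\Gamma_x$ with both sides nonempty.

The labelling satisfies $(*)$. If a vertex $T$ of $\Delta_x$ has at most one lower cover, any $\alpha\in T$ outside that cover has $\bar h\alpha=T$. If $T$ has at most one upper cover, it is not an intersection of strictly larger vertices, so $T=N(\beta)$ for some $\beta$.

If $\Delta_x$ were nonempty and not Dynkin, Proposition 5.1 and Lemma 6.1 would contradict (a). This proves (d). ∎

**Example 6.3.** Let $\operatorname{char}\Bbbk=0$ and $n\ge2$. Consider the star with incoming arrows $\alpha_1,\dots,\alpha_n$, outgoing arrows $\beta_0,\dots,\beta_n$, and relations $\beta_0\alpha_i=\beta_i\alpha_i=0$ for $1\le i\le n$. Its center $x$ is not a node. The graph $\Gamma_x$ is a tree, and $\Delta_x$ is a star with $n$ arms of length one.

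For $n\le3$ this diagram is Dynkin, so all irreducible components of all representation varieties have rational singularities. For $n\ge4$ it contains $\widetilde{\mathbb D}_4$, so some irreducible component is not normal.
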